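\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PTL}{\mathsf{PTL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ZZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Leading words and Schur--Weyl duality]%
{Leading words and Schur--Weyl duality\\
for the partial Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Doty and Giaquinto proved that, when $q$ is not a root of unity, the
partial Temperley--Lieb algebra and $\UU_q(\gl_2)$ are in Schur--Weyl
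duality on tensor powers of $V(0)\oplus V(1)$. We give a short,
self-contained proof, valid over any field and for both values
$1\pm(q+q^{-1})$ of the parameter. It rests on the fact that the first
nonzero matrix entry of an intertwiner, in a suitable order, is indexed
by a balanced Motzkin diagram. No other instance of Schur--Weyl duality
is used, and no centralizer dimension is computed.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Planar diagrams have been used to describe the invariants of
$\fraksl_2$ since \cite{RTW}. In the quantum setting, the
Temperley--Lieb algebra \cite{TL} is the generic centralizer of
$\UU_q(\fraksl_2)$ on tensor powers of the natural module $V(1)$; see
\cite{Jim}. Benkart and Halverson \cite{BH} added a trivial summand,
taking $V=V(0)\oplus V(1)$, and obtained the Motzkin algebra
$\M_k(\delta)$ as centralizer. Doty and Giaquinto \cite{DG} noticed that
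the centralizer shrinks on passing from $\fraksl_2$ to $\gl_2$. They
introduced the partial Temperley--Lieb algebra
$\PTL_k(\delta)\subseteq\M_k(\delta)$ and proved \cite[Thm.~11.4]{DG}
that
\begin{equation}\label{e:main}
  \PTL_k(\delta)\cong\End_{\UU_q(\gl_2)}(V^{\otimes k}),
  \qquad \delta=1\pm(q+q^{-1}),
\end{equation}
over any field in which $q\ne0$ is not a root of unity.

Their proof, the only one known to us, has several layers. A
multiplication rule for alternating sums of diagrams shows that
$\PTL_k(\delta)$ is an algebra, and a theorem on generators is used to
show that it commutes with $\UU_q(\gl_2)$. Faithfulness comes from the
argument of \cite{BH}. Surjectivity comes from a comparison of
dimensions, which depends on Schur--Weyl duality for the
Temperley--Lieb algebras.

In this note all four layers are replaced by one triangularity argument.
We index the matrix entries of an operator on $V^{\otimes k}$ by words
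of length $2k$ in the letters $1,0,-1$, and call the smallest word with
a nonzero entry the \emph{leading word}. Having constructed the action
in Section~\ref{s:action}, we prove two statements:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The spanning element $\tilde d$ of $\PTL_k(\delta)$ has as leading
  word the bracket sequence $w(d)$ of the balanced diagram $d$
  (Lemma~\ref{l:diagram}).
\item Every nonzero operator commuting with $\UU_q(\gl_2)$ has leading
  word $w(d)$ for some balanced diagram $d$ (Proposition~\ref{p:lead}).
\end{enumerate}
Gaussian elimination then gives \eqref{e:main}, in
Theorem~\ref{t:SWD}. That $\PTL_k(\delta)$ is closed under
multiplication is a consequence, and the same argument reproves the
Motzkin and Temperley--Lieb dualities. The only results we quote are the
theorem of turning tangents, in constructing the action, and Jacobson's
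density theorem, for the second half of the duality.

The individual tools have precedents. The action is that of \cite{BH},
normalized as in \cite{DG}, and its description by oriented curves
weighted by their turning goes back to Baxter, Kelland and Wu
\cite{BKW}. Triangularity of diagrams with respect to the tensor basis
is familiar from the theory of webs \cite{FK,KK,Wes,RT}, and repeated
subtraction of leading terms is used in \cite{BDG} to expand invariants
in a web basis. Lemma~\ref{l:ballot} is a form of the standard
observation that an extreme component of a highest weight vector in a
tensor product is again a highest weight vector. Our contribution is to
apply that observation to an arbitrary element of the centralizer, so
that the balanced diagrams appear directly.

\section{Diagrams and tensor space}\label{s:prelim}\noindent
Throughout, $\Bbbk$ is a field of any characteristic and $q$ is an
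element of infinite order in $\Bbbk^\times$. A \emph{word} is a finite
sequence of letters from $\{1,0,-1\}$. We write $ab$ for the
concatenation of two words and $|a|$ for the sum of the letters of $a$.

\subsection{Motzkin diagrams}\label{ss:diagrams}
A \emph{Motzkin $k$-diagram} has vertices $1,\dots,k$ along the top of a
rectangle and $1',\dots,k'$ along the bottom, some of which are joined
in pairs by disjoint edges inside the rectangle. Only the pairing
matters. An edge is a \emph{cup} if both ends are on top, a \emph{cap}
if both are on the bottom, and \emph{vertical} otherwise. Cups and caps
are called \emph{horizontal}.

The Motzkin algebra $\M_k(\delta)$ has these diagrams as a basis. To
multiply, stack $d_1$ on $d_2$. The curves joining two outer vertices
form a diagram $d_1\circ d_2$, and $d_1d_2=\delta^N(d_1\circ d_2)$,
where $N$ is the number of closed loops.

A diagram is \emph{balanced} if its cups and caps are equal in number.
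Put
\[
  \tilde d=\sum_H(-1)^{|H|}\,(d\setminus H),
\]
where $H$ runs over the sets of horizontal edges of $d$, and
$d\setminus H$ is $d$ with those edges erased. Following
\cite[\S\S2--3]{DG}, we let $\PTL_k(\delta)$ be the span of the
$\tilde d$ with $d$ balanced. For now we regard it only as a subspace of
$\M_k(\delta)$.

List the vertices in the \emph{boundary order} $1,\dots,k,k',\dots,1'$.
Let $w(d)$ be the word with $1$ at the earlier end of each edge of $d$,
with $-1$ at the later end, and with $0$ at each isolated vertex. By the
usual matching of brackets, $d\mapsto w(d)$ is a bijection onto the set
of words of length $2k$ with nonnegative partial sums and total sum
zero. As a vertical edge uses one vertex in each row, $d$ is balanced
exactly when the two halves of $w(d)$ contain equally many zeros.

\subsection{The algebra $\UU_q(\gl_2)$}
The algebra $\UU=\UU_q(\gl_2)$ is generated by $E$, $F$ and commuting
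invertible elements $K_1$, $K_2$. With $K=K_1K_2^{-1}$, the relations
are
\begin{gather*}
  K_1E=qEK_1,\quad K_2E=q^{-1}EK_2,\quad
  K_1F=q^{-1}FK_1,\quad K_2F=qFK_2,\\
  EF-FE=(K-K^{-1})/(q-q^{-1}).
\end{gather*}
On a tensor product, $E$, $F$, $K_i$ act respectively as
\[
  E\otimes K+1\otimes E,\qquad F\otimes1+K^{-1}\otimes F,\qquad
  K_i\otimes K_i.
\]
A vector $x$ has \emph{weight} $(\lambda_1,\lambda_2)\in\Z^2$ if
$K_ix=q^{\lambda_i}x$ for $i=1,2$. The module $V=V(0)\oplus V(1)$ has a
basis $v_1,v_0,v_{-1}$ of weights $(1,0)$, $(0,0)$, $(0,1)$. Here
$Ev_{-1}=v_1$, $Fv_1=v_{-1}$, and $E$, $F$ kill the other basis vectors.

For a word $a=(a_1,\dots,a_n)$ put
$v_a=v_{a_1}\otimes\cdots\otimes v_{a_n}$. The weight of $v_a$ records
the numbers of letters $1$ and $-1$ in $a$. We have $Kv_a=q^{|a|}v_a$
and
\begin{equation}\label{e:EF}
  Ev_a=\sum_{a=b(-1)c}q^{|c|}\,v_{b(1)c},\qquad
  Fv_a=\sum_{a=b(1)c}q^{-|b|}\,v_{b(-1)c}.
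\end{equation}
Since $q$ has infinite order, the centralizer
$\ZZ_k(q)=\End_\UU(V^{\otimes k})$ consists of the operators that
preserve every weight space and commute with $E$ and $F$.

The next lemma is textbook material (compare \cite[Chap.~2]{Jan}). We
include its proof. Part (b) is not needed for \eqref{e:main}.

\begin{lem}\label{l:sl2}
\textup{(a)} Let $x\ne0$ be a weight vector in a finite dimensional
$\UU$-module, with $Ex=0$ and $Kx=q^mx$. Then $m\ge0$, and
$x,Fx,\dots,F^mx$ is a basis of a simple submodule.

\textup{(b)} The $\UU$-module $V^{\otimes k}$ is semisimple.
\end{lem}

\begin{proof}
(a) Put $[j]=(q^j-q^{-j})/(q-q^{-1})$, which vanishes only for $j=0$.
Induction on $j\ge1$ gives
\begin{equation}\label{e:string}
  EF^jx=[j]\,[m-j+1]\,F^{j-1}x.
\end{equation}
The nonzero $F^jx$ have distinct $K$-eigenvalues $q^{m-2j}$, so there is
a least $j\ge1$ with $F^jx=0$. Then \eqref{e:string} forces $m=j-1$. The
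span of the $F^ix$ is a submodule. Any nonzero submodule of it contains
some $F^ix\ne0$, and hence contains $x$, by \eqref{e:string}.

(b) Let $N\subseteq V^{\otimes k}$ be the sum of the simple submodules
given by (a). If $N\ne V^{\otimes k}$, choose a weight vector
$y\notin N$, with $Ky=q^ny$ and $n$ maximal. Then $Ey\in N$, so $n\ge0$
by (a) applied to $V^{\otimes k}/N$. Write $Ey$ as a combination of
vectors $F^ix$ as in (a), all of the same weight. For each of them
$m-2i=n+2>0$, so $i<m$, and $F^ix$ is a multiple of $EF^{i+1}x$ by
\eqref{e:string}. Thus $Ey=Ey'$ for some $y'\in N$ of the same weight as
$y$. Now $y-y'$ is a weight vector killed by $E$, so it lies in $N$,
which is a contradiction.
\end{proof}

\section{The action of the Motzkin algebra}\label{s:action}\noindent
In this section and the next, $t=-q$ and $\delta=1+t+t^{-1}$.

A \emph{state} $s$ of a diagram $d$ is a choice of direction on some of
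its edges, the others being left undirected. Label a vertex $1$ if its
edge points upward there, $-1$ if its edge points downward there, and
$0$ if its edge is undirected or absent. Reading from left to right
gives a top word $a(s)$ and a bottom word $b(s)$, which together
determine $s$. Let $\tau(s)$ be the number of cups directed leftward
minus the number of caps directed leftward. Define a linear map
$\rho:\M_k(\delta)\to\End_\Bbbk(V^{\otimes k})$ by
\begin{equation}\label{e:rho}
  \rho(d)\,v_b=\sum_{s:\ b(s)=b}t^{\tau(s)}\,v_{a(s)}.
\end{equation}

A state of $d\setminus H$ is just a state of $d$ that leaves $H$
undirected. Hence a state of $d$ whose set of undirected horizontal
edges is $J$ occurs in $\rho(\tilde d)$ with multiplicity
$\sum_{H\subseteq J}(-1)^{|H|}$, which is zero unless $J$ is empty. In
other words,
\begin{equation}\label{e:tilde}
\begin{gathered}
  \text{$\rho(\tilde d)$ is given by \eqref{e:rho}, summed over only
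  those states}\\
  \text{in which every horizontal edge is directed.}
\end{gathered}
\end{equation}

\begin{prop}\label{p:action}
\textup{(a)} The map $\rho$ is an algebra homomorphism.

\textup{(b)} Its image commutes with $E$, $F$ and $K$.

\textup{(c)} If $d$ is balanced then $\rho(\tilde d)\in\ZZ_k(q)$.
\end{prop}

\begin{proof}
(a) Draw the edges smoothly and perpendicular to the rows, with
horizontal tangents only at the bottom of each cup and the top of each
cap. For a directed curve $\gamma$, let $\tau(\gamma)$ count the
passages of its tangent through the leftward direction, clockwise ones
with sign $+$ and counterclockwise ones with sign $-$. Then $\tau(s)$ is
the sum of $\tau(\gamma)$ over the directed edges $\gamma$ of $s$.

The theorem of turning tangents \cite{Hopf} says that the tangent of a
smooth simple closed plane curve makes one full turn, in the sense in
which the curve is traversed. So the two directions on a loop give
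$\tau=1$ and $\tau=-1$. It also follows that $\tau$ of a simple arc in a
rectangle, meeting the rows perpendicularly at its ends, depends only on
its initial and final points. Indeed, a single arc outside the rectangle
completes all such arcs to simple closed curves traversed in the same
sense.

Now $\rho(d_1)\rho(d_2)$ is a sum over the pairs of states whose labels
agree along the middle row. Such a pair amounts to a choice of direction
on some of the curves in the stacked picture, subject to one condition:
a curve with an end in the middle row stays undirected, because that end
is isolated in $d_1$ or $d_2$ and so has label $0$. The three choices
for a loop contribute the factor $1+t+t^{-1}=\delta$. The remaining
choices are the states of $d_1\circ d_2$, with the same outer labels
and, by the last paragraph, the same value of $\tau$. Thus
$\rho(d_1)\rho(d_2)=\delta^N\rho(d_1\circ d_2)$. The identity diagram
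plainly acts as the identity.

(b) Identify $\Bbbk$ with $V(0)$. Define $\cup:\Bbbk\to V\otimes V$ and
$\cap:V\otimes V\to\Bbbk$ by
\[
  \cup(1)=t\,v_{1,-1}+v_{0,0}+v_{-1,1},\quad
  \cap(v_{1,-1})=\cap(v_{0,0})=1,\quad \cap(v_{-1,1})=t^{-1},
\]
with $\cap$ zero on the other basis vectors. Both maps commute with $K$.
They commute with $E$ and $F$ because $t=-q$ makes each of
\begin{gather*}
  E\,{\cup}(1)=(t+q)\,v_{1,1},\qquad F\,{\cup}(1)=(t+q)\,v_{-1,-1},\\
  \cap(Ev_{-1,-1})=\cap(Fv_{1,1})=q^{-1}+t^{-1}
\end{gather*}
vanish, and the other values of $\cap E$ and $\cap F$ vanish by weight.
The projection $V\to V(0)$ and the inclusion $V(0)\to V$ also commute
with $E$, $F$, $K$. Finally, $\rho(d)$ is a composite of these four maps
tensored with identities: remove the isolated bottom vertices, remove
the caps starting from the innermost, insert the cups starting from the
outermost, and insert the isolated top vertices.

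(c) In a state allowed by \eqref{e:tilde}, each cup contributes one $1$
and one $-1$ to the top word, each cap does the same for the bottom
word, and each vertical edge contributes the same letter to both. So
$\rho(\tilde d)$ preserves weights when $d$ is balanced. Now apply (b).
\end{proof}

\section{Leading words}\label{s:leading}\noindent
For words of the same length, write $a<b$ if $a$ has the smaller letter
at the \emph{last} position where they differ. The \emph{leading word}
of a nonzero $x\in V^{\otimes n}$ is the smallest $a$ such that $v_a$
occurs in $x$.

For an operator $f$ on $V^{\otimes k}$, write $fv_b=\sum_af_{a,b}v_a$,
and index the entry $f_{a,b}$ by the word $ab^*$, where
$b^*=(-b_k,\dots,-b_1)$. If $f\ne0$, its \emph{leading word} is the
smallest $ab^*$ with $f_{a,b}\ne0$.

\begin{lem}\label{l:diagram}
For any Motzkin diagram $d$, both $\rho(d)$ and $\rho(\tilde d)$ are
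nonzero with leading word $w(d)$.
\end{lem}

\begin{proof}
Distinct states contribute to distinct entries, so nothing cancels. The
word $a(s)b(s)^*$ of a state lists the vertices in boundary order, with
$1$ at the head of each directed edge, $-1$ at its tail, and $0$
elsewhere. Directing every edge from its later end to its earlier end
gives $w(d)$, and this state is allowed by \eqref{e:tilde}. The word of
any other state differs from $w(d)$ at both ends of certain edges, and
nowhere else. The last difference is then at the later end of an edge,
where $w(d)$ has the smallest letter, $-1$.
\end{proof}

\begin{lem}\label{l:ballot}
If $0\ne x\in V^{\otimes n}$ and $Ex=0$, then all partial sums of the
leading word of $x$ are nonnegative.
\end{lem}

\begin{proof}
Split the leading word in any way as $uz$. We must show that $|u|\ge0$.
Write $x=\sum_yx_y\otimes v_y$, where $y$ runs over the words of the
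same length as $z$. Then $x_y=0$ for $y<z$, and $v_u$ occurs in $x_z$.
We have
\[
  0=Ex=\sum_{y\ge z}\bigl(q^{|y|}Ex_y\otimes v_y+x_y\otimes Ev_y\bigr).
\]
By \eqref{e:EF}, $Ev_y$ involves only words larger than $y$. Taking the
coefficient of $v_z$ therefore gives $Ex_z=0$. So $E$ kills each weight
component of $x_z$, including the nonzero one in which $v_u$ occurs. By
Lemma~\ref{l:sl2}(a), $|u|\ge0$.
\end{proof}

\begin{prop}\label{p:lead}
The leading word of any nonzero $f\in\ZZ_k(q)$ is $w(d)$ for some
balanced Motzkin diagram $d$.
\end{prop}

\begin{proof}
Starting from $1\in\Bbbk$ and inserting $\cup$ in the middle $k$ times
produces
\[
  C=\sum_bt^{n(b)}\,v_b\otimes v_{b^*}\in
  V^{\otimes k}\otimes V^{\otimes k},
\]
where $n(b)$ is the number of letters $1$ in $b$. Since $\cup$ commutes
with $E$ and $K$, we have $EC=0$. Since $f\otimes1$ commutes with
$E\otimes K+1\otimes E$, the vector
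\[
  (f\otimes1)\,C=\sum_{a,b}t^{n(b)}f_{a,b}\,v_{ab^*}
\]
is also killed by $E$. It has the same leading word $ab^*$ as $f$, so
that word has nonnegative partial sums, by Lemma~\ref{l:ballot}. As $f$
preserves weights, $a$ is a rearrangement of $b$. Hence $|ab^*|=0$, and
the halves $a$ and $b^*$ contain equally many zeros. By
\S\ref{ss:diagrams}, $ab^*=w(d)$ with $d$ balanced.
\end{proof}

\section{Schur--Weyl duality}\label{s:SWD}\noindent
Both signs of the parameter are now allowed.

\begin{thm}[\cite{DG}]\label{t:SWD}
Let $\Bbbk$ be a field, let $q\in\Bbbk^\times$ not be a root of unity,
and let $\delta=1\pm(q+q^{-1})$. Then $\PTL_k(\delta)$ is a subalgebra
of $\M_k(\delta)$, and it has an action on $V^{\otimes k}$ such that:
\begin{enumerate}
\item The action is an isomorphism
  $\PTL_k(\delta)\to\End_{\UU_q(\gl_2)}(V^{\otimes k})$.
\item The map $\UU_q(\gl_2)\to\End_{\PTL_k(\delta)}(V^{\otimes k})$ is
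  surjective.
\end{enumerate}
\end{thm}

\begin{proof}
(a) First let $\delta=1-(q+q^{-1})$. The operators $\rho(d)$ have
distinct leading words, by Lemma~\ref{l:diagram}, so $\rho$ is injective
on $\M_k(\delta)$. It maps $\PTL_k(\delta)$ into $\ZZ_k(q)$, by
Proposition~\ref{p:action}(c).

Conversely, let $0\ne f\in\ZZ_k(q)$. By Proposition~\ref{p:lead} and
Lemma~\ref{l:diagram}, $f$ has the same leading word as $\rho(\tilde d)$
for some balanced $d$. Subtracting a suitable multiple of
$\rho(\tilde d)$ leaves an element of $\ZZ_k(q)$ that is zero or has a
larger leading word. There are finitely many words, so repeating this
step shows that $f\in\rho(\PTL_k(\delta))$. Hence
$\PTL_k(\delta)=\rho^{-1}(\ZZ_k(q))$ is a subalgebra, and $\rho$ maps it
isomorphically onto $\ZZ_k(q)$.

Now let $\delta=1+(q+q^{-1})$. The case just proved, applied to $-q$,
gives $\PTL_k(\delta)\cong\ZZ_k(-q)$. Let $E'$, $F'$ be the operators
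\eqref{e:EF} with $-q$ in place of $q$, and define an involution $S$ of
$V^{\otimes k}$ by
\[
  Sv_a=(-1)^{\sigma(a)}v_a,\qquad
  \sigma(a)=\sum_{i:\ a_i=1}(a_{i+1}+\cdots+a_k).
\]
Replacing $b(-1)c$ by $b(1)c$ changes $\sigma$ by $|c|$ modulo $2$.
Therefore
\[
  SE'Sv_a=Ev_a,\qquad SF'Sv_a=(-1)^{|a|-1}Fv_a.
\]
The weight spaces are the same for $q$ and $-q$, they are preserved by
$S$, and the sign $(-1)^{|a|-1}$ is constant on each of them. It follows
that $f\mapsto SfS$ is an isomorphism $\ZZ_k(-q)\to\ZZ_k(q)$. The
composite of the two isomorphisms is the required action.

(b) The density theorem \cite[Chap.~XVII, \S3]{Lang} says that if $M$ is
a finite dimensional semisimple module for a $\Bbbk$-algebra $A$, then
every operator on $M$ commuting with $\End_A(M)$ is given by an element
of $A$. By Lemma~\ref{l:sl2}(b) it applies to $A=\UU$ and
$M=V^{\otimes k}$, and so (b) follows from (a).
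\end{proof}

\begin{rmk}
(i) For either sign, the action above is the one in \cite[\S11]{DG}.
That action is described there on generators $r_i$, $l_i$ and
$\tilde e_i$. Here $r_i$, $l_i$ move a vertical edge past an isolated
vertex, and $e_i$ has a cup and a cap in positions $i,i+1$. By
\eqref{e:rho} and \eqref{e:tilde}, in those two tensor positions we get
\begin{gather*}
  r_i:\ v_{j,0}\mapsto v_{0,j},\qquad l_i:\ v_{0,j}\mapsto v_{j,0},\\
  \tilde e_i:\ v_{1,-1}\mapsto\pm(q\,v_{1,-1}-v_{-1,1}),\quad
  v_{-1,1}\mapsto\pm(-v_{1,-1}+q^{-1}v_{-1,1}),
\end{gather*}
with the other basis vectors sent to zero. For the upper sign, note that
$\sigma$ is unchanged by moving a zero, and changes by one when adjacent
letters $1$, $-1$ are exchanged. These are the formulas of \cite{DG}.

(ii) Suppose that $f\ne0$ commutes only with the subalgebra
$\UU_q(\fraksl_2)$ generated by $E$, $F$, $K^{\pm1}$. In the proof of
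Proposition~\ref{p:lead} we still have $|a|=|b|$, so the leading word is
$w(d)$ for a Motzkin diagram $d$, possibly unbalanced. Subtracting
multiples of $\rho(d)$ instead of $\rho(\tilde d)$ gives the
Benkart--Halverson isomorphism
\[
  \M_k(1-q-q^{-1})\cong\End_{\UU_q(\fraksl_2)}(V^{\otimes k}).
\]
For $k=2$ there are nine words $w(d)$. Exactly two, $(1,-1,0,0)$ and
$(0,0,1,-1)$, are unbalanced, which accounts for the centralizer
dimensions $9$ and $7$ found in \cite[\S9]{DG}.

(iii) If the letter $0$ is omitted throughout, so that no vertex is
isolated and every edge is directed, then a loop contributes $t+t^{-1}$.
The same proof then gives
$\TL_k(-q-q^{-1})\cong\End_{\UU}(V(1)^{\otimes k})$.
\end{rmk}

\begin{thebibliography}{BKW76}

\bibitem[BKW76]{BKW}
R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu, \emph{Equivalence of the
Potts model or Whitney polynomial with an ice-type model}, J. Phys. A
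\textbf{9} (1976), 397--406.

\bibitem[BD+19]{BDG}
V. Bazier-Matte, G. Douville, A. Garver, R. Patrias, H. Thomas, and
E. Y{\i}ld{\i}r{\i}m, \emph{Leading terms of $\mathrm{SL}_3$ web
invariants}, arXiv:1903.10529.

\bibitem[BH14]{BH}
G. Benkart and T. Halverson, \emph{Motzkin algebras}, European J.
Combin. \textbf{36} (2014), 473--502.

\bibitem[DG23]{DG}
S. Doty and A. Giaquinto, \emph{The partial Temperley--Lieb algebra and
its representations}, J. Comb. Algebra \textbf{7} (2023), 401--439.
Section and theorem numbers refer to arXiv:2208.04296.

\bibitem[FK97]{FK}
I.~B. Frenkel and M.~G. Khovanov, \emph{Canonical bases in tensor
products and graphical calculus for $U_q(\fraksl_2)$}, Duke Math. J.
\textbf{87} (1997), 409--480.

\bibitem[Hop35]{Hopf}
H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener
Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem[Jan96]{Jan}
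J.~C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math.,
vol.~6, Amer. Math. Soc., 1996.

\bibitem[Jim86]{Jim}
M. Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the
Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[KK99]{KK}
M. Khovanov and G. Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are
not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[Lan02]{Lang}
S. Lang, \emph{Algebra}, revised 3rd ed., Grad. Texts in Math.,
vol.~211, Springer, 2002.

\bibitem[RTW32]{RTW}
G. Rumer, E. Teller, and H. Weyl, \emph{Eine f\"ur die Valenztheorie
geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss.
G\"ottingen, Math.-Phys. Kl. (1932), 499--504.

\bibitem[RT25]{RT}
H.~M. Russell and J. Tymoczko, \emph{Stranding $\fraksl_n$ webs},
arXiv:2510.12035.

\bibitem[TL71]{TL}
H.~N.~V. Temperley and E.~H. Lieb, \emph{Relations between the
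``percolation'' and ``colouring'' problem and other graph-theoretical
problems associated with regular planar lattices: some exact results for
the ``percolation'' problem}, Proc. Roy. Soc. London Ser. A \textbf{322}
(1971), 251--280.

\bibitem[Wes12]{Wes}
B.~W. Westbury, \emph{Web bases for the general linear groups},
J. Algebraic Combin. \textbf{35} (2012), 93--107.

\end{thebibliography}
\end{document}
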